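\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{palatino}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\qut}{Qut}
\DeclareMathOperator{\Iso}{Iso}
\newcommand{\F}{\mathbb{F}}
\newcommand{\tri}{\mathbin{\triangle}}
\newcommand{\step}[1]{\par\medskip\noindent\emph{#1}\par\noindent}

\title{A short proof that duals of solution groups are\\ quantum automorphism groups of graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In 2021, Roberson and Schmidt associated a colored graph to a binary linear system and proved that its quantum automorphism group is the dual of the homogeneous solution group. We give a short proof of their theorem. Each variable determines a linear combination of the color matrices that has rank one. Its range is spanned by an eigenvector of the fundamental representation, and the eigenvalue is the corresponding generator of the solution group. The same argument applies directly to their uncolored graphs and to quantum isomorphisms.
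\end{abstract}

\section{Introduction}

The linear system games of Cleve and Mittal \cite{CM} have Mermin's magic square \cite{Mermin} as their basic example. Their perfect quantum strategies are governed by the solution group of Cleve, Liu and Slofstra \cite{CLS}. Atserias et al.\ \cite{Atserias} encoded linear systems in graphs and thereby separated quantum isomorphism from isomorphism.

Roberson and Schmidt \cite{RS} added colors to these graphs and computed their quantum automorphism groups in the sense of Banica \cite{Banica}. Their main theorem \cite[Theorem 3.8]{RS} identifies the quantum automorphism group of the graph of $Mx=b$ with the dual of the solution group of $Mx=0$. Van Dobben de Bruyn, Roberson and Schmidt \cite{DRS} later gave a variant of the graph without edge colors and used it to find asymmetric graphs with quantum symmetry. These results also underlie the recent undecidability theorems of van Dobben de Bruyn and Slofstra \cite{DS}.

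In this article, we give a simpler proof of the theorem of \cite{RS}, for the original graphs and in full generality. The proof in \cite{RS} translates the edge relations into vanishing products of projections and derives a structure lemma for the diagonal blocks of the fundamental representation $u$. It then defines a candidate generator for each occurrence of a variable in an equation, compares the candidates from different equations, and computes their coproducts by a convolution. We need none of these steps. One matrix identity gives, for each variable $i$, a scalar vector $\chi_i$ and an element $y_i$ with
\[
u\chi_i=\chi_i y_i .
\]
From this equation we read off that the $y_i$ satisfy the relations of the solution group, determine $u$, and are group-like. For the inverse map, it is enough to note that a product of two symmetric matrices is symmetric.

The isomorphism and its inverse are the same maps as in \cite{RS}, and only the argument is new. Our one tool is the standard joint spectral decomposition of commuting involutions, which is also used in \cite{CM,RS} and which we prove below. Studying $u$ through the eigenspaces of matrices commuting with it is a known technique, see Banica \cite{Banica} and, for Cayley graphs of abelian groups, Gromada \cite{Gromada}.

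Section \ref{sec:prelim} fixes notation and Section \ref{sec:main} contains the proof of the main theorem. The remaining sections are applications. In Section \ref{sec:uncolored} we treat the uncolored graphs of \cite{RS}, without using or reproving the general decoloring theorems of that paper. This yields their graph with quantum symmetry and finite quantum automorphism group, now without a computer calculation. Section \ref{sec:qiso} concerns quantum isomorphisms.

\section{Preliminaries}\label{sec:prelim}

All $C^*$-algebras and $*$-homomorphisms are unital. A \emph{partition of unity} is a finite family of projections with sum $1$. Such projections are mutually orthogonal. A \emph{magic unitary} is a matrix whose rows and columns are partitions of unity.

Graphs are finite and simple. If $G$ has colored vertices and edges, let $D_k$ be the diagonal $01$-matrix of the vertices of color $k$, and let $A_c$ be the adjacency matrix of the edges of color $c$. An uncolored graph is regarded as having one color of each kind.

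\begin{definition}[\cite{Banica,RS}]
The algebra $C(\qut(G))$ is the universal $C^*$-algebra generated by the entries of a $V(G)\times V(G)$ magic unitary $u$ that commutes with all $D_k$ and all $A_c$. Together with the coproduct $\Delta_G(u_{rt})=\sum_s u_{rs}\otimes u_{st}$, it forms the \emph{quantum automorphism group} $\qut(G)$, with \emph{fundamental representation} $u$.
\end{definition}

Commuting with the $D_k$ means that $u_{rs}=0$ whenever $r$ and $s$ have different colors. We call $\qut(G)$ \emph{finite} if $C(\qut(G))$ is finite-dimensional, and say that $G$ has \emph{quantum symmetry} if this algebra is noncommutative.

\begin{definition}
The \emph{dual} $\widehat\Gamma$ of a discrete group $\Gamma$ is the full group $C^*$-algebra $C^*(\Gamma)$ with the coproduct $\Delta_\Gamma(g)=g\otimes g$, $g\in\Gamma$. We write $\qut(G)\cong\widehat\Gamma$ if there is a $*$-isomorphism $\varphi:C^*(\Gamma)\to C(\qut(G))$ with $\Delta_G\circ\varphi=(\varphi\otimes\varphi)\circ\Delta_\Gamma$.
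\end{definition}

For a finite set $S$ and $\epsilon\in\F_2$, let $\pm1^S$ be the set of sign vectors indexed by $S$, and let $\pm1^S_\epsilon$ consist of those whose entries have product $(-1)^\epsilon$. For $\alpha\in\pm1^S$ and $\beta\in\pm1^T$, put $\alpha\tri\beta=(\alpha_i\beta_i)_{i\in S\cap T}$. Given commuting elements $y_i$, $i\in S$, we write
\[
p_\delta(y)=\prod_{i\in S}\frac{1+\delta_iy_i}{2},\qquad \delta\in\pm1^S .
\]
The next lemma is the spectral decomposition mentioned in the introduction.

\begin{lemma}\label{lem:spectral}
In any $C^*$-algebra, the formulas $y_i=\sum_\delta\delta_iq_\delta$ and $q_\delta=p_\delta(y)$ are mutually inverse bijections between partitions of unity $(q_\delta)$ indexed by $\pm1^S_\epsilon$ and families $(y_i)_{i\in S}$ of commuting self-adjoint unitaries with product $(-1)^\epsilon$. For such a family, $p_\delta(y)=0$ if $\delta\in\pm1^S_{\epsilon+1}$.
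\end{lemma}

\begin{proof}
Given $(q_\delta)$, the $y_i$ are self-adjoint and commute, and orthogonality gives $f(y)=\sum_\delta f(\delta)q_\delta$ for every polynomial $f$. In particular $y_i^2=1$, $\prod_iy_i=(-1)^\epsilon$ and $p_\delta(y)=q_\delta$.

Given $(y_i)$, the $p_\delta(y)$ for $\delta\in\pm1^S$ are projections with sum $1$, and $y_ip_\delta(y)=\delta_ip_\delta(y)$. Summing over $\delta$ gives $y_i=\sum_\delta\delta_ip_\delta(y)$. Multiplying $p_\delta(y)$ by $\prod_iy_i=(-1)^\epsilon$ shows that it vanishes unless $\prod_i\delta_i=(-1)^\epsilon$.
\end{proof}

\section{The quantum automorphism group of the colored graph of a linear system}\label{sec:main}

Let $M\in\F_2^{m\times n}$ and $b\in\F_2^m$, and put $S_k=\{i\in[n]:M_{ki}=1\}$.

\begin{definition}[\cite{CLS,RS}]
The \emph{homogeneous solution group} $\Gamma_0(M)$ has generators $x_1,\dots,x_n$. Its relations say that $x_i^2=1$ for all $i$ and that, for each $k\in[m]$, the $x_i$ with $i\in S_k$ commute and have product $1$.
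\end{definition}

Thus $C^*(\Gamma_0(M))$ is the universal $C^*$-algebra on self-adjoint unitaries with these relations.

\begin{definition}[\cite{RS}]
The colored graph $G(M,b)$ has vertex set $V=V_1\cup\dots\cup V_m$, where the vertices in $V_k=\{(k,\alpha):\alpha\in\pm1^{S_k}_{b_k}\}$ have color $k$. Two distinct vertices $(k,\alpha)$ and $(l,\beta)$ are adjacent if $S_k\cap S_l\ne\varnothing$, and the edge between them has color $\alpha\tri\beta$.
\end{definition}

For a sign vector $\delta$ on a nonempty subset of $[n]$, let $B_\delta$ be the symmetric $01$-matrix with a $1$ in position $((k,\alpha),(l,\beta))$ exactly when $\alpha\tri\beta=\delta$. It agrees with $A_\delta$ off the diagonal, and its diagonal part is a sum of some of the $D_k$. We may therefore use the $B_\delta$ instead of the $A_\delta$ in the definition of $\qut(G(M,b))$.

\begin{theorem}[{\cite[Theorem 3.8]{RS}}]\label{thm:main}
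Let $M\in\F_2^{m\times n}$ have no zero column and let $b\in\F_2^m$. Put $G=G(M,b)$ and $\Gamma=\Gamma_0(M)$. Then $\qut(G)\cong\widehat\Gamma$.
\end{theorem}

\begin{proof}
Let $u$ be the fundamental representation of $\qut(G)$.

\step{Step 1: The generators are eigenvalues of $u$.}
For $i\in[n]$, define a column vector $\chi_i\in\mathbb{R}^V$ by $\chi_i(k,\alpha)=\alpha_i$ if $i\in S_k$, and $\chi_i(k,\alpha)=0$ otherwise. It is nonzero because $i$ lies in some $S_k$. Comparing entries, we see that
\begin{equation}\label{eq:rankone}
\chi_i\chi_i^T=\sum_\delta\delta_iB_\delta ,
\end{equation}
where $\delta$ runs over the sign vectors whose index set contains $i$. Hence $u\chi_i\chi_i^T=\chi_i\chi_i^Tu$. Multiplying by $\chi_i$ on the right gives
\begin{equation}\label{eq:eigen}
u\chi_i=\chi_iy_i,\qquad\text{where } y_i=\frac{\chi_i^Tu\chi_i}{\chi_i^T\chi_i}.
\end{equation}
Row $(k,\alpha)$ of this equation says that
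\begin{equation}\label{eq:row}
y_i=\sum_{\beta\in\pm1^{S_k}_{b_k}}(\alpha\tri\beta)_i\,u_{(k,\alpha),(k,\beta)}\qquad\text{for all } i\in S_k .
\end{equation}
The entries of $u$ in this sum form a partition of unity, and $\alpha\tri\beta$ runs once through $\pm1^{S_k}_0$. By Lemma \ref{lem:spectral}, the $y_i$ with $i\in S_k$ are commuting self-adjoint unitaries with product $1$, and
\begin{equation}\label{eq:entries}
u_{(k,\alpha),(k,\beta)}=p_{\alpha\tri\beta}(y).
\end{equation}
All other entries of $u$ vanish. So $x_i\mapsto y_i$ defines a surjective $*$-homomorphism $\varphi:C^*(\Gamma)\to C(\qut(G))$.

\step{Step 2: The map $\varphi$ respects the coproducts.}
Pick a vertex $r$ with $\chi_i(r)\neq0$. By \eqref{eq:eigen},
\[
\chi_i(r)\Delta_G(y_i)=\sum_{s,t}u_{rs}\otimes u_{st}\chi_i(t)=\sum_su_{rs}\chi_i(s)\otimes y_i=\chi_i(r)\,y_i\otimes y_i .
\]

\step{Step 3: The map $\varphi$ has a left inverse.}
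Let $v$ be the block diagonal matrix over $C^*(\Gamma)$ with $v_{(k,\alpha),(k,\beta)}=p_{\alpha\tri\beta}(x)$. It is symmetric, commutes with the $D_k$, and is a magic unitary by Lemma \ref{lem:spectral}. Let $\delta\in\pm1^T$ with $T\neq\varnothing$. The entry of $vB_\delta$ in position $((k,\alpha),(l,\beta))$ is zero unless $S_k\cap S_l=T$, in which case it equals
\begin{equation}\label{eq:marginal}
\sum_{\alpha'\,:\ \alpha'\tri\beta=\delta}p_{\alpha\tri\alpha'}(x)=\prod_{i\in T}\frac{1+\alpha_i\beta_i\delta_ix_i}{2}.
\end{equation}
Indeed, terms of the wrong parity vanish, so $\alpha'$ may range over all of $\pm1^{S_k}$. The condition fixes $\alpha'_i=\beta_i\delta_i$ for $i\in T$, and summing over any other coordinate contributes a factor $1$.

The right side of \eqref{eq:marginal} is symmetric in the two vertices. Thus $vB_\delta=(vB_\delta)^T=B_\delta v$, and there is a $*$-homomorphism $\psi:C(\qut(G))\to C^*(\Gamma)$ sending $u$ to $v$. By \eqref{eq:row} and Lemma \ref{lem:spectral} we have $\psi(y_i)=x_i$, so $\psi\circ\varphi=\mathrm{id}$.
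\end{proof}

\begin{remark}
The hypothesis on the columns is implicit in \cite{RS}, as pointed out in \cite[Remark 3.5]{DRS}, and the conclusion is false without it. Appending a zero column to $M$ leaves the graph unchanged but doubles the number of characters of $C^*(\Gamma)$, which is $|\ker M|$.
\end{remark}

\section{Uncolored graphs without a decoloring theorem}\label{sec:uncolored}

In Step 1 we only needed a magic unitary that commutes with the matrices $D_k$ and $\chi_i\chi_i^T$. This can be checked directly for the uncolored graphs of \cite{RS}.

\begin{definition}\label{def:X}
Let $H$ be a graph of minimum degree at least $2$, with vertex set $[m]$, edge set $[n]$ and incidence matrix $M_H$, and let $b\in\F_2^m$. Fix distinct integers $n_1,\dots,n_m\geq0$ and an integer $m_\delta\ge0$ for each sign vector $\delta$. Starting from the vertex set $V$ of $G(M_H,b)$, we build an uncolored graph $X(H,b)$ as follows.
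\begin{enumerate}
\item For each edge $i=\{k,l\}$ of $H$, join $(k,\alpha)$ to $(l,\beta)$ whenever $\alpha_i\neq\beta_i$.
\item For each $k$ and each pair of distinct vertices $(k,\alpha),(k,\beta)$, add a \emph{midpoint} adjacent to both.
\item Attach a path of length $m_{\alpha\tri\beta}$ to this midpoint, and a path of length $n_k$ to each vertex of $V_k$.
\end{enumerate}
\end{definition}

If the $m_\delta$ are distinct, this is the graph $G_*''(M_H,b)$ of \cite{RS}.

\begin{theorem}[{cf.\ \cite[Theorem 5.5]{RS}}]\label{thm:uncolored}
Let $X=X(H,b)$ and $\Gamma=\Gamma_0(M_H)$. Then $\qut(X)\cong\widehat\Gamma$.
\end{theorem}

\begin{proof}
Let $A$ be the adjacency matrix of $X$ and $U$ the fundamental representation of $\qut(X)$. For functions $f,g:V(X)\to\mathbb{C}$, multiplied pointwise, the defining relations give
\begin{equation}\label{eq:rules}
U(fg)=(Uf)(Ug),\qquad U(Af)=A(Uf).
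\end{equation}

\step{Step 1: The sets $V_k$ are invariant.}
This is the usual color refinement argument, compare \cite{LMR,DRS}. Call a set $Z$ of vertices \emph{invariant} if $U1_Z=1_Z$, or equivalently, if $U_{rs}=0$ whenever exactly one of $r,s$ lies in $Z$. Invariant sets are closed under Boolean operations. If $Z$ is invariant, then so is the set of vertices with exactly $d$ neighbors in $Z$, by \eqref{eq:rules}, because its indicator is a polynomial in $A1_Z$.

Delete all leaves of $X$ repeatedly, and let $L_t$ be the invariant set deleted in round $t$. This removes exactly the attached paths. Indeed, without the paths the midpoints have degree $2$, while a vertex of $V$ is adjacent to a midpoint and to at least two vertices of $V$. It follows that $V$ and the set $Q$ of midpoints are invariant. A vertex of $V_k$ has a neighbor in $L_t$ if and only if $t=n_k$, so each $V_k$ is invariant too.

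\step{Step 2: Construction of $\varphi:C^*(\Gamma)\to C(\qut(X))$.}
Let $u$ and $A_0$ be the $V\times V$ blocks of $U$ and $A$. By Step 1, $u$ is a magic unitary commuting with the $D_k$, with $A_0$ and with the all-ones matrix $J$. For an edge $i=\{k,l\}$ of $H$, it therefore commutes with
\[
R=D_k(J-2A_0)D_l=(D_k\chi_i)(D_l\chi_i)^T
\]
and with $R^T$, hence with $\chi_i\chi_i^T=R+R^T+RR^T/|V_l|+R^TR/|V_k|$. Steps 1 and 2 of the proof of Theorem \ref{thm:main} now give a $*$-homomorphism $\varphi$ that respects the coproducts and whose image contains the entries of $u$.

\step{Step 3: The map $\varphi$ is surjective.}
Let $\mathcal F$ be the set of functions $f$ for which all entries of $Uf$ lie in the image of $\varphi$. By \eqref{eq:rules}, it is an algebra closed under $A$. It contains the indicators of invariant sets and the point indicators $1_r$ for $r\in V$. The midpoint of $r$ and $s$ has indicator $1_Q(A1_r)(A1_s)$. A vertex of $L_t$ has indicator $1_{L_t}(A1_r)$, where $r$ is its neighbor towards the attached end of its path. By induction, $\mathcal F$ contains all point indicators.

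\step{Step 4: The map $\varphi$ has a left inverse.}
Let $X_k$ be the subgraph induced on $V_k$, its midpoints and the paths attached to these vertices. For $\delta\in\pm1^{S_k}_0$, the translation $\alpha\mapsto\alpha\tri\delta$ of $V_k$ preserves all products $\alpha\tri\beta$, so it extends to an automorphism of $X_k$. Let $P_{k,\delta}$ be its permutation matrix. Then
\begin{equation}\label{eq:W}
W=\bigoplus_k\sum_\delta p_\delta(x)P_{k,\delta}
\end{equation}
is a magic unitary over $C^*(\Gamma)$ that commutes with the adjacency matrix of $\bigsqcup_kX_k$. The remaining edges of $X$ are those of $A_0$, which is the sum of the $B_\delta$ with $\delta$ consisting of a single entry $-1$. Since $W$ has the matrix $v$ from the proof of Theorem \ref{thm:main} as its direct summand on $V$, it commutes with $A_0\oplus0$ as well. So $U\mapsto W$ defines a $*$-homomorphism, and it sends $\varphi(x_i)$ to $x_i$ as before.
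\end{proof}

The group $\Gamma_0(M_{K_{3,4}})$ was found by computer to be nonabelian of order $256$ in \cite{PRSS}. The part of this that we need can be checked by hand.

\begin{cor}[{\cite[Corollary 5.6]{RS}}]
The quantum automorphism group of $X(K_{3,4},0)$ is finite, and this graph has quantum symmetry.
\end{cor}

\begin{proof}
We must show that $\Gamma=\Gamma_0(M_{K_{3,4}})$ is finite and nonabelian. Its generators form a $3\times4$ array with columns $(r_j,s_j,t_j)$, in which the entries of each row and each column commute and have product $1$. Let $N_r$ be the subgroup $\{1,r_1r_2,r_1r_3,r_1r_4\}$, and define $N_s,N_t$ likewise.

The relation $t_1t_2=t_3t_4$ reads $r_1(s_1s_2)r_2=r_3(s_1s_2)r_4$. Hence $s_1s_2$ commutes with $r_1r_3=r_2r_4$. By symmetry it commutes with $r_1r_4$, and so with $N_r$. Permuting rows and columns, we find that $N=N_rN_sN_t$ is an abelian group of order at most $64$. Moreover $r_1(s_1s_j)r_1=(t_1t_j)(r_jr_1)\in N$, so by symmetry $K=\{1,r_1,s_1,t_1\}$ normalizes $N$. Therefore $\Gamma=NK$ is finite.

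Let $\sigma_x,\sigma_z$ be the Pauli matrices. Sending two columns to $(\sigma_x\otimes I,\,I\otimes\sigma_x,\,\sigma_x\otimes\sigma_x)$ and the other two to $(I\otimes\sigma_z,\,\sigma_z\otimes I,\,\sigma_z\otimes\sigma_z)$ gives a representation with nonabelian image.
\end{proof}

\section{The same argument for quantum isomorphisms}\label{sec:qiso}

For colored graphs $G$ and $G'$, let $\Iso(G,G')$ be the universal $C^*$-algebra of a $V(G)\times V(G')$ magic unitary $u$ with $D_ku=uD_k'$ and $A_cu=uA_c'$ for all colors, where primes refer to $G'$. The graphs are \emph{quantum isomorphic} if this algebra is nonzero. Let $\mathcal A(M,b)$ be the universal $C^*$-algebra on self-adjoint unitaries $x_1,\dots,x_n$ such that, for each $k$, the $x_i$ with $i\in S_k$ commute and have product $(-1)^{b_k}$.

\begin{theorem}[{\cite[Theorem 6.7]{RS}}]\label{thm:iso}
If $M$ has no zero column, then $\Iso(G(M,b),G(M,b'))\cong\mathcal A(M,b+b')$ for all $b,b'\in\F_2^m$.
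\end{theorem}

\begin{proof}
A zero row $k$ makes both algebras vanish if $b_k\ne b_k'$ and affects neither otherwise, so assume that there is none. By \eqref{eq:rankone} we have $\chi_i\chi_i^Tu=u\chi_i'\chi_i'^{\,T}$, and hence $u\chi_i'=\chi_iy_i$ for some $y_i$. This gives \eqref{eq:row}, where now $\beta\in\pm1^{S_k}_{b_k'}$ and $\alpha\tri\beta$ runs through $\pm1^{S_k}_{b_k+b_k'}$. By Lemma \ref{lem:spectral}, the $y_i$ satisfy \eqref{eq:entries} and the relations of $\mathcal A(M,b+b')$. So $x_i\mapsto y_i$ defines a surjection.

Conversely, $v_{(k,\alpha),(k,\beta)}=p_{\alpha\tri\beta}(x)$ defines a block diagonal magic unitary over $\mathcal A(M,b+b')$. The computation \eqref{eq:marginal} gives the same entries for $vB'_\delta$ and for $B_\delta v$. Thus $u\mapsto v$ defines a $*$-homomorphism, which sends $y_i$ to $x_i$.
\end{proof}

\begin{cor}[{\cite[Corollary 6.10]{RS}}]
Let $b\in\F_2^6$ have exactly one nonzero entry, and build $X=X(K_{3,3},0)$ and $X'=X(K_{3,3},b)$ with the same path lengths. Then $X$ and $X'$ are quantum isomorphic but not isomorphic, and neither has quantum symmetry.
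\end{cor}

\begin{proof}
Put $M=M_{K_{3,3}}$. The magic square \cite{Mermin} is a four-dimensional representation of $\mathcal A(M,b)$, so this algebra is nonzero. Each $\delta\in\pm1^{S_k}_{b_k}$ gives an isomorphism $X_k\to X_k'$ by translation. With these, \eqref{eq:W} is a magic unitary over $\mathcal A(M,b)$. It intertwines the adjacency matrices of $X$ and $X'$, because $A_0v=vA_0'$ by the proof of Theorem \ref{thm:iso}.

To rule out an isomorphism, we argue as in \cite{Atserias}. By the description of $V_k$ through leaf deletion, an isomorphism would map $V_k$ to $V_k'$ for all $k$. It would send the independent set of all-ones assignments to an independent set meeting every $V_k'$, which amounts to a solution of $Mx=b$. There is no solution, since the equations add up to $0=1$.

Finally, arrange the generators of $\Gamma_0(M)$ in three columns $(r_j,s_j,t_j)$. The relation $t_1t_2=t_3$ reads $r_1s_1r_2s_2=r_1r_2s_1s_2$, so $s_1$ and $r_2$ commute. By symmetry the group is abelian, and Theorem \ref{thm:uncolored} shows that neither graph has quantum symmetry.
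\end{proof}

\end{document}
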